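\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\SSET}{\mathbf{SSET}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Strict Models for Large Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homotopy coherent diagram of spaces on a small category can always be replaced
by a strictly commutative one. On a large category the standard replacements
have large values. We determine when this can be avoided: if a category has
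finite colimits, then all coherent diagrams of small spaces on it have strict
models with small values if and only if it admits a faithful functor to sets. In
that case strict and coherent diagrams in any combinatorial model category have
the same homotopy theory. Hence every functor between the underlying
$\infty$-categories of two combinatorial model categories, accessible or not, is
induced by a functor between the model categories themselves. The construction resembles
Athorne's normal form for cell complexes.
\end{abstract}

\section{Introduction}

This paper solves the rectification problem for diagrams indexed by a large
category with finite colimits. The motivating case is easy to state: does every
functor from the $\infty$-category of spaces to itself come from an ordinary
functor on simplicial sets? We will prove that it does, and that the same holds
for functors between any two combinatorial model categories. The general answer
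depends on a classical property of the indexing category. All homotopy coherent
diagrams on it can be made strict exactly when it is \emph{concretisable}, that
is, when it admits a faithful functor to the category of sets.

For a small indexing category the problem is well understood. The agreement of
coherent and strict diagrams goes back to Vogt, to Cordier and Porter
\cite{CP}, and to Dwyer and Kan \cite{DKdiag}. Lurie proves it for diagrams in a
combinatorial simplicial model category \cite[Proposition~4.2.4.4]{HTT}. The
question for a general model category, which is discussed by Barnea, Harpaz and
Horel \cite{BHH}, was answered by Cisinski \cite[Theorem~7.9.8]{Cis}. Smallness
is essential to all these arguments. The value of the strict diagram at an
object is assembled from the whole indexing category, so it has roughly the size
of that category.

Many diagrams of interest are large, however. The homotopy functors of
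Goodwillie \cite{Good} and the homotopy idempotent functors of localisation
theory \cite{CSS} are strict functors defined on all spaces, whereas a universal
property produces only a functor of $\infty$-categories. Two ways of comparing
these notions are in use. One is to consider only functors that are Kan extended
from a small subcategory, as in the theory of small diagrams of Chorny and Dwyer
\cite{CD}. This excludes even the double dual of a set. The other is to enlarge
the universe. This produces a functor from small spaces to large ones, which is
no longer an endofunctor. Ordinary category theory has the same difficulty: the
splittings of a fibration due to Giraud and B\'enabou \cite{Str} generally have
large fibres when the base is large. We know of no earlier result that removes
both restrictions, even for endofunctors of spaces, nor of an earlier proof that
they cannot always be removed.

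The idea we use resembles Athorne's description of cell complexes \cite{Ath}.
He presents a complex as a sequence of \emph{strata} and asks that the sequence
be \emph{proper}, so that each cell occurs in the lowest stratum to which it can
be attached. Leaving out the improper cells turns Quillen's small object
argument, which never stops adding cells, into the convergent argument of Garner
\cite{Gar}. The usual rectification fails on a large category for a similar
reason: every new object of the indexing category adds simplices to all the old
values. We therefore cut the indexing category into small strata and build the
diagram one stratum at a time, never changing the lower ones. Here properness is
a condition on the indexing category, namely that a morphism which factors
through a lower stratum does so in essentially one way. This condition turns out
to be both sufficient and necessary.

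\paragraph{The approach.}
Section~\ref{sec:background} fixes conventions and lists the results we quote.
In Section~\ref{sec:strata} we define proper stratifications and construct them
on concretisable categories with finite colimits. The main construction is in
Section~\ref{sec:construction}: we take a strict model with large values and
carve out of it, stratum by stratum, an equivalent subdiagram with small values.
Section~\ref{sec:comparison} turns this into an equivalence of homotopy
theories. In Section~\ref{sec:obstruction} we use the failure of properness to
build a coherent diagram of graphs with no small strict model. The two halves
are combined in Section~\ref{sec:result}.

\paragraph{Acknowledgements.}
Besides terminology from \cite{Ath}, the argument has three debts. Extending a diagram by means
of matching objects is Reedy's method; see Shulman \cite{Shu} for a general
account. Lemma~\ref{lem:LS} is the usual bounded subobject argument of Bousfield
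and Jardine. The counting in Section~\ref{sec:obstruction} is a homotopical
version of Isbell's necessary condition for concreteness \cite{Isb}.

\section{Background}\label{sec:background}

Fix inaccessible cardinals $\kappa<\kappa'$. A set is \emph{small} if its
cardinality is less than $\kappa$. We write $\sSet$ for the category of small
simplicial sets and $\SSET$ for the category of those of cardinality less than
$\kappa'$. A simplicial set is \emph{essentially small} if it is weakly
equivalent to a small one. Indexing categories are locally small and have at
most $\kappa$ isomorphism classes of objects; up to equivalence, these are the
categories whose objects form a class. We replace them by skeleta when
convenient.

If $\cat N$ is a category with weak equivalences, $L\cat N$ denotes its
localisation as an $\infty$-category. Thus $\Spc=L\sSet$ is the
$\infty$-category of small spaces. It is the full subcategory of
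$\widehat\Spc=L\SSET$ on the essentially small objects. Given a category
$\cat A$ and a class $W$ of its morphisms, let $\Fun_W(\cat A,\cat N)$ be the
category of functors that send $W$ to weak equivalences, equipped with the
objectwise weak equivalences. There is a canonical \emph{comparison functor}
\[
\theta_{\cat N}\from L\Fun_W(\cat A,\cat N)\longrightarrow
\Fun(\cat A[W^{-1}],L\cat N),
\]
where $\cat A[W^{-1}]$ is again the $\infty$-categorical localisation.

\begin{defn}
A functor $\cat A\to\Spc$ is \emph{rectifiable} if it is equivalent to the
functor induced by some $\cat A\to\sSet$.
\end{defn}

We will quote five results. The first describes diagrams in the larger universe,
where the indexing category counts as small. Parts (a) and (b) are due to Heller
\cite{Hel} and Jardine \cite{Jar}; for (c) see \cite[Theorem~7.9.8]{Cis}.

\begin{thm}\label{thm:inj}
Let $\cat B$ be an indexing category.
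\begin{enumerate}
\item[(a)] $\Fun(\cat B,\SSET)$ has a simplicial model structure whose
cofibrations are the monomorphisms and whose weak equivalences are objectwise.
\item[(b)] If $\cat B$ is small, then for every sufficiently large small
cardinal $\lambda$, a diagram is fibrant if and only if it has the extension
property along all trivial cofibrations between diagrams of cardinality at most
$\lambda$.
\item[(c)] The comparison functor
$L\Fun(\cat B,\SSET)\to\Fun(\cat B,\widehat\Spc)$ is an equivalence.
\end{enumerate}
\end{thm}

The word \emph{fibrant}, applied to a diagram, will always refer to this model
structure. Since every diagram is cofibrant, $\Map(-,Q)$ sends monomorphisms to
Kan fibrations when $Q$ is fibrant, and $\Map(V,-)$ preserves weak equivalences
between fibrant diagrams for every $V$. In particular the values of a fibrant
diagram are Kan complexes.

The next result follows from the description of mapping spaces by zigzags of
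length three \cite{DKcalc,DKfun}.

\begin{thm}[Dwyer--Kan]\label{thm:full}
Let $\cat N$ be a model category with functorial factorisations, and let
$\cat D$ be a full subcategory containing every object weakly equivalent to one
of its objects. Then $L\cat D\to L\cat N$ is fully faithful.
\end{thm}

The third is Cisinski's form of Waldhausen's approximation theorem, the dual of
\cite[Theorem~7.6.15]{Cis}. A functor between categories of cofibrant objects is
\emph{exact} if it preserves the initial object, cofibrations, weak equivalences
and pushouts along cofibrations.

\begin{thm}\label{thm:approx}
Let $\Phi\from\cat C\to\cat D$ be an exact functor between categories of
cofibrant objects which reflects weak equivalences. Suppose that for every map
$\Phi F\to P$ there are a map $F\to G$ in $\cat C$ and weak equivalences
$P\to P'\leftarrow\Phi G$ such that the two composites $\Phi F\to P'$ agree.
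Then $L\cat C\to L\cat D$ is an equivalence.
\end{thm}

\begin{thm}[Dugger \cite{Dug}]\label{thm:dugger}
For every combinatorial model category $\cat N$ there are a small category
$\cat C$, a left Bousfield localisation of the projective model structure on
$\sSet^{\cat C}$, and a left Quillen equivalence from that localisation to
$\cat N$.
\end{thm}

A \emph{regular quotient} of an object $a$ is a coequaliser of a pair of maps
into $a$, taken up to isomorphism under $a$. The last result is usually stated
for regular subobjects. Concretisability is self-dual, because the contravariant
power set functor is faithful.

\begin{thm}[Isbell \cite{Isb}, Freyd \cite{Fre}]\label{thm:freyd}
A category with finite colimits is concretisable if and only if each of its
objects has a small set of regular quotients.
\end{thm}

\section{Strata}\label{sec:strata}

We begin by cutting the indexing category into small pieces.

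\begin{defn}
A \emph{stratification} of a category $\cat B$ is an increasing sequence of small
full subcategories $(\cat B_\alpha)_{\alpha<\kappa}$, with union $\cat B$, such
that
\begin{itemize}
\item $\cat B_0$ is empty, and
$\cat B_\gamma=\bigcup_{\alpha<\gamma}\cat B_\alpha$ for limit ordinals $\gamma$;
\item the comma category $\cat B_\alpha/y$ is filtered for all $\alpha>0$ and
all $y\in\cat B$.
\end{itemize}
\end{defn}

We call $\cat B_\alpha$ the $\alpha$th \emph{stratum}. For objects $x$ and $y$ of
$\cat B$, put
\[
\partial_\alpha(x,y)=\colim_{(k\to y)\in\cat B_\alpha/y}\cat B(x,k).
\]
An element of this set is a class $[g,m]$, represented by maps $g\from x\to k$
and $m\from k\to y$ with $k\in\cat B_\alpha$. The functor $\partial_\alpha(x,-)$
is the left Kan extension of the restriction of $\cat B(x,-)$ to
$\cat B_\alpha$. Composition defines a natural map
$\partial_\alpha(x,y)\to\cat B(x,y)$, which is a bijection when
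$y\in\cat B_\alpha$.

\begin{defn}
A stratification is \emph{proper} if $\partial_\alpha(x,y)\to\cat B(x,y)$ is
injective for all $\alpha$, $x$ and $y$.
\end{defn}

In a proper stratification, therefore, each $\cat B(x,-)$ is the increasing union
of the subfunctors $\partial_\alpha(x,-)$. It resembles a cell complex in normal
form: each morphism enters at the lowest stratum through which it factors, and
no identifications are made afterwards.

\begin{prop}\label{prop:strat}
Let $\cat A$ have finite colimits, and let $a\in\cat A$. Then $\cat A$ has a
stratification with $a\in\cat A_1$. If every object has a small set of regular
quotients, the stratification can be chosen to be proper.
\end{prop}
\begin{proof}
List the objects as $(a_\alpha)_{\alpha<\kappa}$, with $a_0=a$ and repetitions
allowed. Let $\cat A_{\alpha+1}$ be a small full subcategory which contains
$\cat A_\alpha$ and $a_\alpha$ and is closed, up to isomorphism, under finite
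colimits. Under the extra hypothesis, let it be closed under regular quotients
as well. Such a subcategory is obtained by adjoining the missing objects
$\omega$ times. Take unions at limit ordinals; these have the same closure
properties. For $\alpha>0$ the category $\cat A_\alpha/y$ has finite colimits,
so it is filtered.

Now assume the extra hypothesis, and take two elements of $\partial_\alpha(x,y)$
with the same composite. By filteredness we can write them as $[u,m]$ and
$[v,m]$ for a single $m\from k\to y$, and then $mu=mv$. Let $q\from k\to k'$ be
the coequaliser of $u$ and $v$. We may take $k'$ in $\cat A_\alpha$, since it is
a regular quotient of $k$. Writing $m=m'q$, we find
$[u,m]=[qu,m']=[qv,m']=[v,m]$.
\end{proof}

The following observation will let us pass from spaces to other targets.

\begin{lem}\label{lem:product}
If $(\cat B_\alpha)$ is a proper stratification of $\cat B$ and $\cat C$ is small,
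then $(\cat B_\alpha\times\cat C)$ is a proper stratification of
$\cat B\times\cat C$.
\end{lem}
\begin{proof}
The comma category over $(y,d)$ is $(\cat B_\alpha/y)\times(\cat C/d)$, and the
second factor has a terminal object. So the product is filtered for $\alpha>0$,
and
$\partial_\alpha((x,c),(y,d))=\partial_\alpha(x,y)\times\cat C(c,d)$.
\end{proof}

\section{The construction}\label{sec:construction}

Throughout this section $\cat B$ has a proper stratification. Our aim is to find,
inside a fibrant diagram with essentially small values, an equivalent diagram
with small values.

Once the values on $\cat B_\alpha$ have been fixed, they constrain the value at
every later object, since a simplex there must have images in all of them. The
constraint is recorded by the following space.

\begin{defn}
Let $G$ be a diagram of simplicial sets defined at least on $\cat B_\alpha$, and
let $x$ be any object of $\cat B$. The \emph{matching space} is
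\[
M_\alpha G(x)=\lim_{x\to k,\ k\in\cat B_\alpha}G(k)
=\Map\bigl(\cat B(x,-)|_{\cat B_\alpha},\,G|_{\cat B_\alpha}\bigr).
\]
\end{defn}

Thus $M_0G(x)$ is a point, and $M_\alpha G(x)=G(x)$ if $x\in\cat B_\alpha$. At a
limit ordinal $\gamma$ we have $M_\gamma G(x)=\lim_{\alpha<\gamma}M_\alpha G(x)$.

The two conditions on the strata, filteredness and properness, each contribute
one lemma.

\begin{lem}\label{lem:restrict}
The restriction to $\cat B_\alpha$ of a fibrant diagram on $\cat B$ is fibrant.
\end{lem}
\begin{proof}
We may assume $\alpha>0$. Left Kan extension along
$\cat B_\alpha\subseteq\cat B$ is computed by filtered colimits, so it preserves
monomorphisms and objectwise weak equivalences. Its right adjoint therefore
preserves fibrant objects.
\end{proof}

\begin{lem}\label{lem:matching}
Let $Q$ be a fibrant diagram on $\cat B_{\alpha+1}$ and let $x\in\cat B$. Then
$M_{\alpha+1}Q(x)\to M_\alpha Q(x)$ is a Kan fibration. A weak equivalence of
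fibrant diagrams on $\cat B_{\alpha+1}$ induces weak equivalences on both of
these matching spaces.
\end{lem}
\begin{proof}
By the universal property of left Kan extension, the map in question is
\[
\Map(\cat B(x,-),Q)\longrightarrow\Map(\partial_\alpha(x,-),Q),
\]
where all the diagrams are restricted to $\cat B_{\alpha+1}$. By properness it is
induced by a monomorphism. Both claims now follow from
Theorem~\ref{thm:inj}(a).
\end{proof}

On a single stratum there is no difficulty about size.

\begin{lem}\label{lem:LS}
Let $\cat K$ be a small category and let $P$ be a fibrant diagram on $\cat K$
with essentially small values. Every small subdiagram $F\subseteq P$ lies in a
small fibrant subdiagram $Q$ such that $Q\to P$ is a weak equivalence.
\end{lem}
\begin{proof}
Choose an infinite $\lambda$ as in Theorem~\ref{thm:inj}(b), and a small set of
representatives for the trivial cofibrations $U\to V$ between diagrams of
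cardinality at most $\lambda$. We define a chain of small subdiagrams $Q_\xi$
for $\xi\leq\lambda^+$, starting from $F$ and taking unions at limit ordinals.
Let $Q_{\xi+1}$ be generated by $Q_\xi$ together with the following choices:
\begin{enumerate}
\item[(i)] for each representative $U\to V$ and each map $U\to Q_\xi$, the image
of an extension $V\to P$;
\item[(ii)] for each $k\in\cat K$, a vertex in every component of $P(k)$, and a
simplex representing every element of $\pi_n(P(k),v)$, for all $n\geq1$ and all
vertices $v$ of $Q_\xi(k)$;
\item[(iii)] for each map $\partial\Delta^n\to Q_\xi(k)$ which extends to
$\Delta^n\to P(k)$, one such extension.
\end{enumerate}
This is a small set of choices, since the homotopy sets of $P(k)$ are small. Put
$Q=Q_{\lambda^+}$, which is small. Any map into $Q$ from a diagram of cardinality
at most $\lambda$ lands in some $Q_\xi$ with $\xi<\lambda^+$, so $Q$ is fibrant
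by (i). The inclusion $Q(k)\to P(k)$ is surjective on components and homotopy
groups by (ii), and injective on them by (iii).
\end{proof}

We cannot simply apply this lemma to each stratum in turn. Each application
would enlarge the values already chosen, and after $\kappa$ steps they would no
longer be small. The remedy is to discard every simplex that would add anything
to a lower stratum.

\begin{defn}\label{defn:proper}
Let $Q$ be a diagram on $\cat B_{\alpha+1}$, and let $G$ be a subdiagram of
$Q|_{\cat B_\alpha}$. The \emph{proper extension} of $G$ in $Q$ is the subdiagram
$G'\subseteq Q$ given by
\[
G'(y)=\{\,s\in Q(y) : g_*s\in G(k)\text{ for all }g\from y\to k
\text{ with }k\in\cat B_\alpha\,\}.
\]
\end{defn}

This is indeed a subdiagram, and its restriction to $\cat B_\alpha$ is exactly
$G$. It contains every subdiagram of $Q$ whose restriction lies in $G$. The next
lemma is what keeps its homotopy type under control.

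\begin{lem}[Pullback Lemma for Matching Spaces]\label{lem:pullback}
For every $x\in\cat B$,
\[
M_{\alpha+1}G'(x)=M_{\alpha+1}Q(x)\times_{M_\alpha Q(x)}M_\alpha G(x).
\]
\end{lem}
\begin{proof}
A simplex of $M_{\alpha+1}Q(x)$ is a compatible family of simplices
$s_f\in Q(y)$, indexed by the maps $f\from x\to y$ with $y\in\cat B_{\alpha+1}$.
Since $g_*s_f=s_{gf}$, all the $s_f$ lie in $G'$ if and only if $s_h\in G(k)$ for
all $h\from x\to k$ with $k\in\cat B_\alpha$.
\end{proof}

\begin{prop}\label{prop:small}
Let $P$ be a fibrant diagram on $\cat B$ with essentially small values, and let
$F\subseteq P$ be a subdiagram with small values. Then there is a subdiagram $G$
with small values such that $F\subseteq G\subseteq P$ and $G\to P$ is a weak
equivalence.
\end{prop}
\begin{proof}
We construct small subdiagrams $G_\alpha$ of $P|_{\cat B_\alpha}$ containing
$F|_{\cat B_\alpha}$, each restricting to all the earlier ones. Because they are
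compatible, we write $M_\alpha G$ for $M_\alpha G_\alpha$. We require, for
\emph{every} object $x$ of $\cat B$, that
\begin{enumerate}
\item[(1)] $M_\alpha G(x)\to M_\alpha P(x)$ is a weak equivalence;
\item[(2)] $M_{\alpha+1}G(x)\to M_\alpha G(x)$ is a Kan fibration.
\end{enumerate}
There is nothing to do for $\alpha=0$.

Suppose $G_\alpha$ is given. The restriction of $P$ to $\cat B_{\alpha+1}$ is
fibrant by Lemma~\ref{lem:restrict}. By Lemma~\ref{lem:LS} it has a small,
fibrant, weakly equivalent subdiagram $Q$ containing both
$F|_{\cat B_{\alpha+1}}$ and $G_\alpha$. Let $G_{\alpha+1}$ be the proper
extension of $G_\alpha$ in $Q$. It is small, restricts to $G_\alpha$, and
contains $F|_{\cat B_{\alpha+1}}$. By Lemma~\ref{lem:pullback}, the left-hand
square below is a pullback:
\[
\begin{array}{ccccc}
M_{\alpha+1}G(x)&\longrightarrow&M_{\alpha+1}Q(x)&\longrightarrow&
M_{\alpha+1}P(x)\\
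\downarrow&&\downarrow&&\downarrow\\
M_\alpha G(x)&\longrightarrow&M_\alpha Q(x)&\longrightarrow&M_\alpha P(x).
\end{array}
\]
By Lemma~\ref{lem:matching}, the middle vertical map is a Kan fibration and the
two horizontal maps on the right are weak equivalences. The first of these facts
gives (2). The bottom composite is a weak equivalence by (1) for $\alpha$, and
hence so is the bottom left map. As simplicial sets are right proper, its
pullback along the middle map is a weak equivalence. This gives (1) for
$\alpha+1$.

At a limit ordinal $\gamma$, let $G_\gamma$ be the diagram whose restrictions are
the earlier $G_\alpha$. The towers $(M_\alpha G(x))_{\alpha<\gamma}$ and
$(M_\alpha P(x))_{\alpha<\gamma}$ start at a point and are continuous at limit
ordinals. Their successor maps are Kan fibrations, by (2) for the first tower and
by Lemmas~\ref{lem:restrict} and~\ref{lem:matching} for the second. Both towers
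are therefore Reedy fibrant. The levelwise weak equivalence between them induces
a weak equivalence of limits, which is (1) for $\gamma$.

Together the $G_\alpha$ define a subdiagram $G$ of $P$ containing $F$. Any object
$x$ lies in some $\cat B_\alpha$. Then $G(x)=G_\alpha(x)$ is small, and (1) says
that $G(x)\to P(x)$ is a weak equivalence.
\end{proof}

\section{The comparison}\label{sec:comparison}

Proposition~\ref{prop:small} already shows that every functor $\cat B\to\Spc$ is
rectifiable. Because it allows a subdiagram $F$ to be prescribed, it also deals
with natural transformations and all higher homotopies between them.

\begin{prop}\label{prop:spaces}
Let $\cat B$ have a proper stratification, and let $W$ be any class of its
morphisms. Then the comparison functor
\[
L\Fun_W(\cat B,\sSet)\longrightarrow\Fun(\cat B[W^{-1}],\Spc)
\]
is an equivalence.
\end{prop}
\begin{proof}
Let $\cat D\subseteq\Fun_W(\cat B,\SSET)$ be the full subcategory of diagrams with
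essentially small values. It is closed under weak equivalence in
$\Fun(\cat B,\SSET)$. By Theorems~\ref{thm:inj}(c) and~\ref{thm:full}, $L\cat D$
is equivalent to the full subcategory of $\Fun(\cat B,\widehat\Spc)$ on the
functors which invert $W$ and take values in $\Spc$. That subcategory is
$\Fun(\cat B[W^{-1}],\Spc)$.

It remains to apply Theorem~\ref{thm:approx} to the inclusion
$\Fun_W(\cat B,\sSet)\subseteq\cat D$. Both categories contain the empty diagram.
Both are closed under mapping cylinders and under pushouts along monomorphisms,
since these are objectwise homotopy pushouts. So they are categories of cofibrant
objects, with the monomorphisms as cofibrations, and the inclusion is exact and
reflects weak equivalences.

Take a map $F\to P$ in $\cat D$, where $F$ has small values, and choose a fibrant
replacement $P\to P'$. The image of $F$ in $P'$ has small values. By
Proposition~\ref{prop:small} it lies in a weakly equivalent subdiagram
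$G\subseteq P'$ with small values. This $G$ sends $W$ to weak equivalences
because $P$ does. The maps $F\to G$ and $P\to P'\leftarrow G$ are what the
theorem requires.
\end{proof}

Other targets can be reached by a formal argument. Say that $\cat N$ is a
\emph{homotopy retract} of $\cat N'$ if there are functors
$i\from\cat N\to\cat N'$ and $r\from\cat N'\to\cat N$, both preserving weak
equivalences, such that $ri$ is joined to the identity by a zigzag of natural
weak equivalences.

\begin{prop}\label{prop:targets}
Let $\cat A$ have a proper stratification, and let $W$ be any class of its
morphisms. Let $\cat N$ be a combinatorial model category, or the category of
topological spaces with the weak homotopy equivalences. Then
\[
\theta_{\cat N}\from L\Fun_W(\cat A,\cat N)\longrightarrow
\Fun(\cat A[W^{-1}],L\cat N)
\]
is an equivalence.
\end{prop}
\begin{proof}
First let $\cat N'=\sSet^{\cat C}$, with $\cat C$ small and the objectwise weak
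equivalences. Rectification of small diagrams gives
$L\cat N'\simeq\Fun(\cat C,\Spc)$. So $\theta_{\cat N'}$ is the comparison
functor for diagrams of simplicial sets on $\cat A\times\cat C$, relative to the
morphisms $(w,1)$ with $w\in W$. It is an equivalence by
Lemma~\ref{lem:product} and Proposition~\ref{prop:spaces}.

Next suppose that $\cat N$ is a homotopy retract of $\cat N'$. Composition with
$i$ and with $r$ commutes with the comparison functors, and composition with $ri$
is equivalent to the identity on both the source and the target of
$\theta_{\cat N}$. Hence $r_*\theta_{\cat N'}^{-1}i_*$ is an inverse of
$\theta_{\cat N}$.

Finally, each $\cat N$ in the statement is such a retract. For topological
spaces, take the singular complex and geometric realisation. For a combinatorial
model category, take the adjunction of Theorem~\ref{thm:dugger}. Let $i$ be
functorial fibrant replacement followed by the right adjoint, and let $r$ be
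functorial projective cofibrant replacement followed by the left adjoint. The
derived counit is a natural weak equivalence from $ri$ to the fibrant replacement
functor, and this gives the required zigzag.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We now prove the converse. In this section $\cat A$ has finite colimits, and $a$
is an object whose regular quotients do not form a small set. Use
Proposition~\ref{prop:strat} to choose a stratification with $a\in\cat A_1$. We
first show that properness fails at every nonzero stratum.

\begin{lem}\label{lem:improper}
For each $\alpha$ with $0<\alpha<\kappa$ there are maps
$u_\alpha,v_\alpha\from b_\alpha\to a$ and $f_\alpha\from a\to q_\alpha$ such
that $f_\alpha u_\alpha=f_\alpha v_\alpha$, but
$[u_\alpha,f_\alpha]\neq[v_\alpha,f_\alpha]$ in
$\partial_\alpha(b_\alpha,q_\alpha)$.
\end{lem}
\begin{proof}
A retract is determined up to isomorphism by an idempotent, so the objects of
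$\cat A_\alpha$ have only a small set of retracts up to isomorphism. Each retract
receives only a small set of maps from $a$. Hence $a$ has a regular quotient
$f\from a\to q$ such that $q$ is not a retract of any object of $\cat A_\alpha$.
Write $f$ as the coequaliser of $u,v\from b\to a$.

Suppose that $[u,f]=[v,f]$. Since $\cat A_\alpha/q$ is filtered, $f$ factors as
$mg$, where $g\from a\to k$ satisfies $gu=gv$ and $k\in\cat A_\alpha$. Then
$g=sf$ for some $s\from q\to k$. So $msf=f$, and $ms=1$ because $f$ is an
epimorphism. This makes $q$ a retract of $k$, a contradiction.
\end{proof}

Two different factorisations of one morphism can be made into a loop. For
$0<\alpha<\kappa$ and $y\in\cat A$, let $\Gamma_\alpha(y)$ be the following graph,
regarded as a pointed simplicial set. Its vertices are a basepoint $*$ and the
elements of $\cat A(b_\alpha,y)$. It has one edge from $*$ to $mg$ for each
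element $[g,m]$ of $\partial_\alpha(b_\alpha,y)$. This is strictly functorial in
$y$, and $\Gamma_\alpha(y)$ is a tree whenever $y\in\cat A_\alpha$. Now take
$\alpha$ copies of each $\Gamma_\alpha$, and put
\[
P=\bigvee_{0<\alpha<\kappa}\ \bigvee_{i<\alpha}\Gamma_\alpha.
\]
For each $y$, all but a small set of the summands of $P(y)$ are trees, and the
remaining summands are small. So $P(y)$ is an essentially small $1$-type, and $P$
defines a functor $\cat A\to\Spc$. Note that $P(a)$ is itself a tree.

To detect the loops we need an invariant. Let $G\from\cat A\to\SSET$ be any
diagram with $G(a)$ weakly contractible, fix $\alpha$, and drop it from the
notation. Given a reduced $0$-cycle $z$ of $G(b)$, choose $1$-chains $c$ and $c'$
of $G(a)$ with boundaries $u_*z$ and $v_*z$. Since $fu=fv$, the chain
$f_*c-f_*c'$ is a cycle. Its homology class does not depend on the choices,
because $H_1(G(a))=0$. If $z$ is the boundary of $w$, we can take $c=u_*w$ and
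$c'=v_*w$, so the class vanishes. We obtain a homomorphism
\[
\delta_G\from\widetilde H_0(G(b))\longrightarrow H_1(G(q)),
\]
which is natural in $G$. In particular it is invariant under objectwise weak
equivalences.

\begin{prop}\label{prop:obstruction}
The functor $\cat A\to\Spc$ defined by $P$ is not rectifiable.
\end{prop}
\begin{proof}
Suppose it is. By Theorem~\ref{thm:inj}(c), $P$ is then joined by a zigzag of
objectwise weak equivalences to a diagram $G$ with small values. Choose an
infinite cardinal $\alpha<\kappa$ greater than the number of vertices of $G(a)$,
and use the notation above for this $\alpha$.

For $i<\alpha$, let $x_i$ be the vertex $1_b$ in the $i$th copy of
$\Gamma_\alpha(b)$. In the $i$th copy of $\Gamma_\alpha(a)$, the edges $[u,1_a]$
and $[v,1_a]$ join the basepoint to $u_*x_i$ and $v_*x_i$. Therefore, for
$i\neq j$,
\[
\delta_P(x_i-x_j)=\bigl([u,f]_i-[v,f]_i\bigr)-\bigl([u,f]_j-[v,f]_j\bigr),
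\]
where the subscripts indicate the copy of $\Gamma_\alpha(q)$. The four edges are
distinct by Lemma~\ref{lem:improper}. As $P(q)$ is a graph, this class is nonzero.

Choose vertices $x'_i$ of $G(b)$ in the components that correspond to those of
the $x_i$ under the zigzag. Then $\delta_G(x'_i-x'_j)\neq0$ whenever $i\neq j$.
But there are fewer than $\alpha$ pairs of vertices in $G(a)$, so for some
$i\neq j$ we have both $u_*x'_i=u_*x'_j$ and $v_*x'_i=v_*x'_j$. For
$z=x'_i-x'_j$ we may then take $c=c'=0$, which gives $\delta_G(z)=0$. This is a
contradiction.
\end{proof}

\section{The main result}\label{sec:result}

All the pieces are now in place.

\begin{thm}\label{thm:main}
Let $\cat A$ be a locally small category with finite colimits and at most
$\kappa$ isomorphism classes of objects. The following are equivalent.
\begin{enumerate}
\item[(1)] $\cat A$ is concretisable.
\item[(2)] $\cat A$ has a proper stratification.
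\item[(3)] For every class $W$ of morphisms of $\cat A$ and every combinatorial
model category $\cat N$, the comparison functor
\[
L\Fun_W(\cat A,\cat N)\longrightarrow\Fun(\cat A[W^{-1}],L\cat N)
\]
is an equivalence of $\infty$-categories.
\item[(4)] Every functor $\cat A\to\Spc$ is rectifiable.
\item[(5)] Every pseudofunctor from $\cat A$ to small groupoids is equivalent to
a strict functor from $\cat A$ to small groupoids.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:freyd} and Proposition~\ref{prop:strat} show that (1) implies
(2). Proposition~\ref{prop:targets} shows that (2) implies (3), and (4) is the
essential surjectivity in (3) for $\cat N=\sSet$ and $W$ empty.

The nerve identifies pseudofunctors from $\cat A$ to small groupoids with functors
$\cat A\to\Spc$ whose values are $1$-types. Applying the nerve in one direction
and the fundamental groupoid in the other, we see that (5) holds exactly when all
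such functors are rectifiable. So (4) implies (5). If (1) fails, then by
Theorem~\ref{thm:freyd} some object has no small set of regular quotients.
Proposition~\ref{prop:obstruction} provides a functor with values in $1$-types
which is not rectifiable, and (5) fails.
\end{proof}

Every locally presentable category is concretisable, as are the category of
topological spaces and the opposites of all these. Taking $W$ to be the weak
equivalences of a model structure, and using Proposition~\ref{prop:targets} for
the topological target, we obtain the answer to our opening question.

\begin{cor}\label{cor:model}
Let $\cat M$ be a model category whose underlying category is concretisable and
has at most $\kappa$ isomorphism classes, for instance a combinatorial model
category. Let $\cat N$ be a combinatorial model category or the category of
topological spaces. Then $\Fun(L\cat M,L\cat N)$ is the localisation of the
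category of functors $\cat M\to\cat N$ that preserve weak equivalences. In
particular, every functor $L\cat M\to L\cat N$ is induced by one of these.
\end{cor}

Coaugmentations can be made strict at the same time.

\begin{cor}
For every reflective subcategory of $\Spc$, accessible or not, there are a functor
$\ell\from\sSet\to\sSet$ preserving weak equivalences and a natural
transformation $1\to\ell$ which induce the reflection and its unit.
\end{cor}
\begin{proof}
Regard the unit as a morphism of $\Fun(\sSet,\widehat\Spc)$. By
Theorem~\ref{thm:inj}, it is represented by a natural transformation from the
inclusion $\sSet\to\SSET$ to a fibrant diagram $P$ with essentially small values.
Apply Proposition~\ref{prop:small} to its image, and let $\ell$ be the resulting
subdiagram.
\end{proof}

The theorem also has a consequence in ordinary category theory.

\begin{cor}
Let $\cat E$ be a locally small category with finite limits and at most $\kappa$
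isomorphism classes. Every Grothendieck fibration over $\cat E$ with essentially
small fibres is equivalent to a split fibration with small fibres if and only if
$\cat E$ is concretisable. In particular, every such fibration over the category
of all schemes has a splitting with small fibres.
\end{cor}
\begin{proof}
Put $\cat A=\cat E^{\mathrm{op}}$. Condition (5) shows that concretisability is
necessary. For sufficiency, apply (3) to the canonical model structure on small
categories, whose localisation is the $(2,1)$-category of small categories.
Finally, an equaliser of maps of schemes is an immersion. So each scheme has a
small set of regular subobjects, and Theorem~\ref{thm:freyd} applies.
\end{proof}

The hypothesis of concretisability in Corollary~\ref{cor:model} cannot be omitted.

\begin{exmp}
Let $\cat M$ be the category of sequences of small sets
$X_0\to X_1\to\cdots$, indexed by the ordinals below $\kappa$, whose transition
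maps are bijective from some point on. It is locally small, has $\kappa$
isomorphism classes, and has all small limits and colimits, computed termwise.
Let $b_\alpha$ be the sequence which is empty below $\alpha$ and a point from
$\alpha$ on. It has two maps to the constant sequence with two elements. Their
coequaliser has two elements below $\alpha$ and one thereafter, so the constant
sequence has $\kappa$ regular quotients. Give $\cat M$ the model structure whose
weak equivalences are the isomorphisms. By Proposition~\ref{prop:obstruction},
some functor $L\cat M\to L\sSet$ is induced by no functor $\cat M\to\sSet$.
\end{exmp}

\section{Further thoughts}\label{sec:final}

Finite colimits were used only to relate concretisability to properness.
Sections~\ref{sec:construction} and~\ref{sec:comparison} apply to any category
with a proper stratification. Without finite colimits, concretisability is no
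longer enough. Consider the poset with elements $a$, $a'$, $b_\alpha$ and
$q_\alpha$ for $\alpha<\kappa$, in which $a$ and $a'$ are incomparable, lie above
every $b_\alpha$, and lie below every $q_\alpha$. Like every poset, it is
concretisable. Let $\cat A_\alpha$ consist of $a$, $a'$ and the elements with
index less than $\alpha$. The same formula defines $\partial_\alpha$, and
$\partial_\alpha(b_\alpha,q_\alpha)$ has two elements. The argument of
Section~\ref{sec:obstruction}, with the maps $b_\alpha\to a$ and $b_\alpha\to a'$
in place of $u_\alpha$ and $v_\alpha$, gives a functor that is not rectifiable.
We do not have a criterion for arbitrary categories. A natural guess is that it
should involve the homotopy types of the categories of factorisations through
each stratum.

The target is restricted as well. Our construction selects a subdiagram of a
diagram of simplicial sets, and it reaches other model categories only as
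homotopy retracts of simplicial presheaves. It says nothing about a target such
as topological spaces with the homotopy equivalences.

Finally, one would like to rectify algebraic structure along with the functor,
and the first case to try is a monad on $\Spc$ that is not accessible. The proper
extension of Definition~\ref{defn:proper} would then have to respect substitution
as well as the maps of the indexing category. This calls for a proper
stratification of a Kleisli category which is itself still under construction,
and we leave it as a problem.

\end{document}
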